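# A short proof of curvature convergence for the inverse-weight Ricci flow on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Hua proved that, along the inverse-weight Lin–Lu–Yau Ricci flow on a finite tree, the curvature converges to the minimum-norm point of an explicit polyhedron. They also described this point combinatorially. We deduce their full theorem from one elementary inequality, in about a page. In a separate section we prove that the normalized metric always converges, which answers the problem left open in their paper.

## 1. Setting and results

Let $T=(V,E)$ be a finite tree with at least one edge and with edge lengths $w_e>0$. Let $E(x)$ be the set of edges at the vertex $x$, and let $d_x=|E(x)|$. Put
$$
D_x=\sum_{e\in E(x)}\frac1{w_e},\qquad p_{xe}=\frac1{w_eD_x}\quad(e\in E(x)).
$$
Thus $p_x=(p_{xe})$ is a probability vector on $E(x)$. We extend it by zero to $E$.

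Let $m_x^\varepsilon$ put mass $1-\varepsilon$ at $x$ and mass $\varepsilon p_{xe}$ at the other end of each $e\in E(x)$. The Lin–Lu–Yau curvature [LLY] of $e=xy$ is
$$
\kappa_e=\lim_{\varepsilon\downarrow0}\frac{1-W_1(m_x^\varepsilon,m_y^\varepsilon)/w_e}{\varepsilon}.
$$
It is given by the known formula (see [BHLL])
$$
\kappa_e=\sum_{x\in e}(2-d_x)\,p_{xe}. \tag{1}
$$
To recall why, note that on a tree $W_1$ is the sum over edges $f$ of $w_f$ times the net mass that must cross $f$. For $\varepsilon\le\frac12$, the edge $e$ contributes $w_e-\varepsilon/D_x-\varepsilon/D_y$. Each other edge at $x$ contributes $\varepsilon/D_x$, and each other edge at $y$ contributes $\varepsilon/D_y$. Summing gives (1).

The unnormalized Ricci flow is $\dot{\widetilde w}_e=-\kappa_e\widetilde w_e$, and the normalized flow is $w=\widetilde w/\sum_f\widetilde w_f$. They have the same curvature $\kappa(t)$, since (1) is scale invariant.

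For $A\subseteq E$ and $z\in\mathbb R^E$, write $z(A)=\sum_{e\in A}z_e$. Define
$$
\beta(A)=\sum_{x:\,E(x)\subseteq A}(2-d_x),\qquad
B=\{z\in\mathbb R^E:\ z(A)\le\beta(A)\text{ for all }A,\ \ z(E)=\beta(E)\}.
$$
Norms and inner products are Euclidean.

**Theorem 1** (Bai–Hua [BH, Theorems 1.2 and 1.3]). *The set $B$ has a unique point $c$ of minimum norm. Let $c_*=\alpha_1<\dots<\alpha_r$ be its distinct entries, and put $A_0=\varnothing$ and $A_j=\{e:c_e\le\alpha_j\}$.*

**(i)** *For every positive initial metric, $\kappa(t)\to c$ as $t\to\infty$.*

**(ii)** *For every edge $e$, $\ t^{-1}\log\widetilde w_e(t)\to-c_e$ and $t^{-1}\log w_e(t)\to c_*-c_e$. In particular, the normalized weights outside $E_*:=A_1$ decay exponentially.*

**(iii)** *For every $j$, $\ \beta(A_j)=c(A_j)$. For $0\le j<r$,*
$$
\alpha_{j+1}=\min_{A_j\subsetneq A\subseteq E}\frac{\beta(A)-\beta(A_j)}{|A|-|A_j|},
$$
*and $A_{j+1}$ is a minimizer that contains every minimizer. In particular, $c_*=\min_{A\ne\varnothing}\beta(A)/|A|$, and $E_*$ is the largest set attaining this minimum and the union of all such sets.*

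**(iv)** *The function $\beta$ is submodular. The minimizers of $\beta(A)/|A|$ are closed under unions and nonempty intersections.*

### Previous proofs

The only proof of Theorem 1 that I know in the literature is that of [BH]. It has five stages.

1. A diffusion equation for $\kappa$ is derived.
2. Almost-everywhere differentiation shows that the sum of the $i$ smallest curvatures is monotone, for each $i$.
3. Connectedness of omega-limit sets converts convergence of the sorted curvatures into convergence on each edge.
4. A vertex-by-vertex analysis of weight ratios gives $\beta(A_j)=c(A_j)$.
5. Summation by parts shows that the limit has minimum norm.

Stages 2 and 3 amount to the convergence theorem for symmetric consensus systems [HT].

A second proof could be assembled from general theory. Hirai and Sakabe [HS, Theorem 3.15] show that, along the gradient flow of a smooth convex function, the gradient tends to the minimum-norm point of the closure of its range. Sakabe [S] gives quantitative versions for gradient descent and accelerated methods. To reach Theorem 1 this way, one also needs convexity of a potential for $\kappa$, an identification of the closed range of $\kappa$ with $B$ (for example through Edmonds' theory [E]), and Fujishige's theorem on minimum-norm bases [F].

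### What is new

We define $c$ first and then prove one inequality, (3) below. Its right side is nonnegative, which gives convergence and identifies the limit in the same step. Its right side is also bounded along the flow, which gives $\beta(A_j)=c(A_j)$.

The proof uses none of the five stages and none of the general theorems above. Parts (i)–(iii) use neither convexity of the potential nor submodularity of $\beta$. Beyond calculus, we need only the nearest-point property of a closed convex set.

The ingredients have precedents. The potential $\sum_x(d_x-2)\log D_x$ appears in [BH, Proposition 3.2], but is not used there for Theorem 1. Subtracting from a potential the linear form given by a minimum-norm point appears in [S]. The integral in (3) is a Lovász extension [L]. A similar estimate, with a constant vector in place of $c$, is used in [BH, Theorem 1.6] for a static existence problem.

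We also prove the following theorem, which to my knowledge is new. Put $\ell_0(t)=t$ and $\ell_{k+1}=\log\ell_k$.

**Theorem 2.** *There are vectors $v_1,\dots,v_N\in\mathbb R^E$, depending only on $T$, such that every positive solution satisfies*
$$
\log\widetilde w(t)=-ct+\sum_{k=1}^N v_k\,\ell_k(t)+v_\infty+o(1)
$$
*for some $v_\infty\in\mathbb R^E$. The normalized metric $w(t)$ converges. The support of its limit depends only on $T$, and the curvature tends to $c_*$ on that support.*

This answers [BH, Problem 5.3] affirmatively and proves [BHLL, Conjecture 1]. In [BH], convergence of $w(t)$ is obtained under additional hypotheses. We do not revisit their static classification of constant-curvature metrics.

Section 2 is the entire proof of Theorem 1. It does not depend on the later sections.

## 2. Proof of Theorem 1

In the coordinates $u_e=\log\widetilde w_e$, the flow is $\dot u=-\kappa(u)$, and $D_x=\sum_{e\in E(x)}\exp(-u_e)$. We have $0\le p_{xe}\le1$ and
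$$
\partial p_{xe}/\partial u_f=p_{xe}(p_{xf}-\delta_{ef}). \tag{2}
$$
So $\kappa$ is a bounded Lipschitz function of $u$. Hence the flow exists for all time, and $\kappa(t)$ is bounded and Lipschitz in $t$.

**The curvature lies in $B$.** By (1), $\kappa(A)=\sum_x(2-d_x)\,p_x(A)$. The term of $x$ equals $2-d_x$ if $E(x)\subseteq A$. Otherwise it is at most $0$, since either $d_x\ge2$ or $p_x(A)=0$. Thus $\kappa\in B$.

The nonempty closed convex set $B$ has a unique point $c$ of minimum norm, and $\langle z-c,c\rangle\ge0$ for all $z\in B$. Let
$$
\sigma(A)=\beta(A)-c(A)\ge0,\qquad\text{so that }\ \sigma(\varnothing)=\sigma(E)=0.
$$

**The inequality.** For every $u\in\mathbb R^E$,
$$
F(u):=\sum_{x}(d_x-2)\log D_x-\langle c,u\rangle\ \ge\ \int_{-\infty}^{\infty}\sigma(U_s)\,ds,
\qquad U_s:=\{e:u_e>s\}. \tag{3}
$$

Since $c(E)=\beta(E)$, adding a constant to all coordinates of $u$ changes neither side. So assume $u\ge0$, in which case the integrand vanishes for $s<0$. Let $\mu_x=\min_{e\in E(x)}u_e$. Then $\log D_x\ge-\mu_x$, with equality at the leaves, which are the only vertices with $d_x-2<0$. Therefore
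$$
F(u)\ge\sum_x(2-d_x)\mu_x-\sum_ec_eu_e=\int_0^\infty\bigl(\beta(U_s)-c(U_s)\bigr)\,ds.
$$
The equality holds because $E(x)\subseteq U_s$ exactly when $s<\mu_x$, and $e\in U_s$ exactly when $s<u_e$. This proves (3).

**Proof of (i).** By (1), $\nabla F=\kappa-c$. Since $\kappa\in B$,
$$
\frac{d}{dt}F(u(t))=-\langle\kappa-c,\kappa\rangle\le-\|\kappa-c\|^2. \tag{4}
$$
By (3), $F\ge0$. So $h=\|\kappa-c\|^2$ is integrable on $[0,\infty)$. It is also $M$-Lipschitz for some $M>0$, and hence $h(t)^2\le2M\int_t^\infty h\to0$.

**Proof of (ii).** Since $\dot u\to-c$, we have $u(t)/t\to-c$. The second limit follows from $\log w_e=u_e-\max_fu_f+O(1)$.

**Proof of (iii).** Let $0<j<r$. At time $t$, we have $U_s=A_j$ whenever
$$
\max_{e\notin A_j}u_e(t)\le s<\min_{e\in A_j}u_e(t).
$$
By (ii), this interval has length $(\alpha_{j+1}-\alpha_j)t+o(t)$. So (3) and (4) give
$$
\sigma(A_j)\,\bigl((\alpha_{j+1}-\alpha_j)t+o(t)\bigr)\le F(u(t))\le F(u(0)).
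$$
Letting $t\to\infty$ gives $\sigma(A_j)=0$. This also holds for $j=0$ and $j=r$.

Now let $0\le j<r$ and $A\supsetneq A_j$. Then
$$
\beta(A)-\beta(A_j)\ \ge\ c(A\setminus A_j)\ \ge\ \alpha_{j+1}\,|A\setminus A_j|.
$$
Both inequalities are equalities for $A=A_{j+1}$, and the second is strict unless $A\subseteq A_{j+1}$. The assertions about $c_*$ and $E_*$ are the case $j=0$.

**Proof of (iv).** Let $g_x(A)$ be the indicator of $E(x)\subseteq A$. Then $g_x(A\cap A')$ is the minimum of $g_x(A)$ and $g_x(A')$. Also $g_x(A\cup A')$ is at least their maximum, with equality if $x$ is a leaf. Multiplying by $2-d_x$ and summing gives
$$
\beta(A\cup A')+\beta(A\cap A')\le\beta(A)+\beta(A').
$$
Thus $A\mapsto\beta(A)-c_*|A|$ is submodular, and it is nonnegative by (iii). If it vanishes at $A$ and $A'$, it therefore vanishes at $A\cup A'$ and $A\cap A'$. ∎

## 3. The diffusion equation and a rate

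We did not need the diffusion equation [BH, Theorem 1.1], but it follows at once from (2). For distinct edges $e,f$ meeting at $x$, put $a_{ef}=(d_x-2)p_{xe}p_{xf}\ge0$. Put $a_{ef}=0$ for all other pairs. By (1) and (2), the Jacobian $\mathcal L=\partial\kappa/\partial u$ is the symmetric matrix given by
$$
(\mathcal Lz)_e=\sum_fa_{ef}(z_e-z_f),\qquad
\langle z,\mathcal Lz\rangle=\sum_{\{e,f\}}a_{ef}(z_e-z_f)^2\ge0. \tag{5}
$$
The chain rule gives $\dot\kappa=-\mathcal L\kappa$.

In particular, $\|\kappa(t)\|$ is nonincreasing. We also have
$$
\|\kappa-c\|^2\le\|\kappa\|^2-\|c\|^2\le2\langle\kappa-c,\kappa\rangle=-2\,\frac{d}{dt}F(u(t)).
$$
Integrating the nonincreasing quantity $\|\kappa\|^2-\|c\|^2$ over $[0,t]$ and using $F\ge0$ gives
$$
\|\kappa(t)-c\|^2\le \frac{2F(u(0))}{t}.
$$
This is the continuous-time analogue of the gradient descent bound in [S].

## 4. Proof of Theorem 2

For functions defined for large $t$, write $f\approx g$ if $f-g$ has a finite limit as $t\to\infty$. Call $f$ *tame* if $f\approx g$ for some finite linear combination $g$ of $\ell_0,\ell_1,\dots$. Tame functions form a vector space, and each has a limit in $[-\infty,\infty]$. If $f$ is tame, then so is $f(\log t)$.

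The first half of the next proof uses Volterra's classical Lyapunov function for Lotka–Volterra systems (see [HoS]). Iterated logarithms arise in a similar way in the work of Soudry et al. [SHNGS] on gradient descent for separable data.

**Lemma 3.** *Let $G$ be a symmetric positive definite $n\times n$ matrix, and let $b\in\mathbb R^n$. Let $X(t)\in\mathbb R^n$ be $C^1$ for large $t$, with $\dot X_i>0$ and*
$$
\log\dot X_i\approx b_it-(GX)_i\qquad(1\le i\le n). \tag{6}
$$
*Then every $X_i$ is tame.*

*Proof.* Let $\eta$ minimize $\frac12\langle z,Gz\rangle-\langle b,z\rangle$ over $z\in[0,\infty)^n$. Then
$$
\langle z-\eta,\,b-G\eta\rangle\le0\qquad\text{for all }z\in[0,\infty)^n. \tag{7}
$$
In particular, $\eta=0$ implies that every $b_i\le0$.

**Step 1: $\dot X\to\eta$.** By (6), we can choose constants $\gamma_i$ such that $z_i=\exp(b_it-(GX)_i+\gamma_i)$ satisfies $\dot X_i=(1+o(1))z_i$. Note that $\dot z_i=z_i(b-G\dot X)_i$. Put
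$$
H(z)=\sum_i(z_i-\eta_i)-\sum_{i:\,\eta_i>0}\eta_i\log\frac{z_i}{\eta_i}.
$$
On $(0,\infty)^n$ we have $H\ge0$, and $H(z)\to0$ if and only if $z\to\eta$.

Let $\lambda>0$ be the least eigenvalue of $G$. By (7), for large $t$,
$$
\begin{aligned}
\dot H=\langle z-\eta,\,b-G\dot X\rangle
&\le-\langle z-\eta,G(z-\eta)\rangle+\langle z-\eta,G(z-\dot X)\rangle\\
&\le-\lambda\|z-\eta\|^2+o(1)\,\|z-\eta\|\,\|z\|\\
&\le-\tfrac\lambda2\|z-\eta\|^2+o(1).
\end{aligned}
$$
The last line uses $\|z-\eta\|\,\|z\|\le2\|z-\eta\|^2+\|\eta\|^2$.

Fix $\varepsilon>0$. On the set $\{H\ge\varepsilon\}$, the norm $\|z-\eta\|$ is bounded away from zero. So, for large $t$, $\dot H$ is at most a fixed negative constant whenever $H\ge\varepsilon$. Hence $H\le\varepsilon$ from some time on. Thus $z\to\eta$, and so $\dot X\to\eta$.

**Step 2: induction on $n$.** There is nothing to prove for $n=0$. For $n\ge1$ there are three cases.

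*(a) Some $\eta_i>0$.* Then $\log\dot X_i\approx0$, so (6) gives
$$
G_{ii}X_i\approx b_it-\sum_{j\ne i}G_{ij}X_j.
$$
Substitute this into the other $n-1$ relations. The result is a system of the form (6) whose matrix is the Schur complement $(G_{jk}-G_{ji}G_{ik}/G_{ii})_{j,k\ne i}$, which is positive definite. By induction, the $X_j$ with $j\ne i$ are tame. Hence so is $X_i$.

*(b) $\eta=0$ and $b\ne0$.* Then some $b_i<0$, and $X=o(t)$ by Step 1. So $\dot X_i=\exp(b_it+o(t))$ is integrable, and $X_i\approx0$. The other coordinates satisfy (6) with the $i$th row and column of $G$ deleted. They are tame by induction.

*(c) $\eta=0$ and $b=0$.* Put $Y(s)=X(\exp s)$. Then $\log Y_i'(s)\approx s-(GY)_i$. This is (6) with $b=(1,\dots,1)$, for which the minimizer $\eta$ is nonzero. By case (a), every $Y_i$ is tame. Hence so is $X_i(t)=Y_i(\log t)$. ∎

**Proof of Theorem 2.** Let $V'=\{x:d_x\ge3\}$. By (1), the vertices outside $V'$ contribute a constant vector to $\kappa$.

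*The transition probabilities converge.* Let $Z_x\subseteq\mathbb R^E$ be the space of vectors supported on $E(x)$ with coordinate sum zero. We claim that the sum of the spaces $Z_x$, $x\in V$, is direct.

Suppose that $\sum_xz^x=0$, with $z^x\in Z_x$ not all zero. Root the tree, and choose $x$ farthest from the root with $z^x\ne0$. For each child $y$ of $x$ we have $z^y=0$, so $z^x$ vanishes on the edge $xy$. At most one edge of $E(x)$ remains, and the zero-sum condition forces $z^x=0$. This contradiction proves the claim.

Now
$$
\kappa(t)-\kappa(0)=\sum_{x\in V'}(2-d_x)\bigl(p_x(t)-p_x(0)\bigr),\qquad p_x(t)-p_x(0)\in Z_x.
$$
The left side converges by Theorem 1. By the claim, $p_x(t)$ converges for every $x\in V'$. Choose $e_x\in E(x)$ with $\lim p_{xe_x}(t)>0$.

*Reduction to Lemma 3.* For each pair $i=(x,e)$ with $x\in V'$ and $e\in E(x)\setminus\{e_x\}$, put
$$
q_i=\mathbf 1_e-\mathbf 1_{e_x},\qquad X_i(t)=(d_x-2)\int_0^tp_{xe}(s)\,ds,
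$$
where $\mathbf 1_e$ denotes a coordinate vector. For fixed $x$, the vectors $q_{(x,e)}$ form a basis of $Z_x$. So all the $q_i$ are linearly independent, and their Gram matrix $G$ is positive definite.

Since $p_x=\mathbf 1_{e_x}+\sum_{e\in E(x)\setminus\{e_x\}}p_{xe}\,q_{(x,e)}$, formula (1) reads $\kappa=\kappa^\circ-\sum_i\dot X_iq_i$ for a constant vector $\kappa^\circ$. Therefore
$$
u(t)=u(0)-t\kappa^\circ+\sum_iX_i(t)\,q_i. \tag{8}
$$
For $i=(x,e)$ we have $p_{xe}=p_{xe_x}\exp(-\langle q_i,u\rangle)$ and $\log p_{xe_x}\approx0$. Hence
$$
\log\dot X_i\approx-\langle q_i,u\rangle\approx\langle q_i,\kappa^\circ\rangle\,t-(GX)_i.
$$
By Lemma 3 and (8), every $u_e$ is tame. This is the asserted expansion, and the coefficient of $t$ is $-c$ by Theorem 1(ii).

*Convergence of the normalized metric.* Each difference $u_f-u_e$ is tame, so it has a limit in $[-\infty,\infty]$. Therefore
$$
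w_e=\Bigl(\sum_f\exp(u_f-u_e)\Bigr)^{-1}
$$
converges. By Theorem 1(ii), an edge with positive limiting weight has $c_e=c_*$.

*Independence of the initial metric.* Let $\hat u$ be another solution. By (5), the Jacobian of $\kappa$ is positive semidefinite, so
$$
\frac{d}{dt}\|u-\hat u\|^2=-2\langle u-\hat u,\,\kappa(u)-\kappa(\hat u)\rangle\le0.
$$
Thus $u-\hat u$ is bounded. The two expansions therefore have the same coefficients $v_k$. The ratios of corresponding normalized weights also stay bounded away from $0$ and $\infty$, so the two limits have the same support. ∎

**Example.** Logarithmic terms do occur. Take the tree formed by three paths, with 1, 2 and 2 edges, glued at a common end $x$. Let $e$ be the short leg. Give the other two edges $f,f'$ at $x$ equal initial weights, which remain equal by symmetry. With $\rho=\widetilde w_f/\widetilde w_e$, formula (1) gives
$$
\kappa_e=\frac2{\rho+2},\qquad \kappa_f=-\frac1{\rho+2},\qquad \dot\rho=\frac{3\rho}{\rho+2}.
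$$
So $\rho\sim3t$, while $\widetilde w_e\widetilde w_f^{\,2}$ is constant. Hence $\log\widetilde w_f\approx\frac13\log t$ and $\kappa_f\sim-1/(3t)$. In particular, the curvature need not converge exponentially fast.
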